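\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb,fullpage}
\spnewtheorem{clm}{Claim}{\bfseries}{\itshape}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1} }
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title{How Fast Can One Morph on a Small Grid?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that the two main goals of planar morphing, few steps and small area, are in conflict. We exhibit two straight-line drawings of an $n$-vertex triangulation, on a grid of linear side, that can be morphed in three steps. For every $N\ge 4n$, the fastest morph between them on an $N\times N$ grid has $\Theta(1+n/\log(N/n))$ steps. The conflict arises even for paths. Some pairs of path drawings can be morphed in three steps but need $\Theta(\sqrt{n/\log n})$ steps in polynomial area, and some need area $2^{\Omega(n/k^2)}$ if $k$ steps are allowed. In contrast, three steps and polynomial area always suffice for upward drawings of rooted trees. These results answer two questions of Barrera-Cruz et al.
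\end{abstract}

\section{Introduction}

A \emph{planar morph} continuously transforms one planar straight-line drawing of a graph into another, without ever creating a crossing. It is usually described by a sequence of drawings $\langle\Delta_0,\dots,\Delta_k\rangle$. In the \emph{step} from $\Delta_{i-1}$ to $\Delta_i$, each vertex travels along a segment at uniform speed. Two measures of quality have driven the research on such morphs.

The first is the number of steps. Cairns and Thomassen~\cite{cairns,thomassen} proved that topologically equivalent drawings can always be morphed. It is now known that $O(n)$ steps suffice for $n$-vertex graphs, and that $\Omega(n)$ steps may be needed, even for paths~\cite{alamdari,optimal}. The lower bound comes from winding: a spiral takes long to unroll, because a step rotates each edge by less than $\pi$.

The second is the area, or the resolution, of the intermediate drawings. Angelini et al.~\cite{optimal} singled it out as the main challenge in the field. Morphs on grids of polynomial size were found for Schnyder drawings~\cite{schnyder} and, with $O(n)$ steps, for trees by Barrera-Cruz et al.~\cite{trees}. Biedl, Lubiw, and Spalding-Jamieson~\cite{boxes} achieve $O(n)$ steps on a grid of linear side by letting the edges bend.

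Barrera-Cruz et al.~\cite{trees} asked whether there is a trade-off between the two measures. The same question was raised in three dimensions~\cite{threed}. Worst-case bounds do not reveal one, since for trees the worst case is $\Theta(n)$ steps with or without a polynomial grid. The exponential lower bounds that we know of concern specific methods: Floater--Gotsman morphs~\cite{resolution}, and redrawings that keep all $y$-coordinates fixed~\cite{trees,convexity}. They leave open whether two drawings that admit a short morph always admit a short morph of small area.

In this paper we show that they do not, and we determine the trade-off for our examples up to constant factors.
\begin{itemize}
\item There are two drawings of a triangulation, on a grid of linear side, that admit a $3$-step morph, and whose fastest morph on an $N\times N$ grid has $\Theta(1+n/\log(N/n))$ steps (Theorem~\ref{th:tri}). Thus they need $\Theta(n)$ steps on a grid of linear side and $\Omega(n/\log n)$ steps on every polynomial grid. Recall that, with unbounded area, $O(n)$ steps suffice for \emph{any} equivalent drawings.
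\item There are two drawings of a path, on a grid of linear side, that admit a $3$-step morph but need $\Theta(\sqrt{n/\log n})$ steps in polynomial area. For every $k$, there is such a pair for which $k$ steps require area $2^{\Omega(n/k^2)}$ (Theorem~\ref{th:path} and Corollary~\ref{co:path}).
\item Any two order-preserving strictly-upward grid drawings of a rooted tree admit a $3$-step upward morph in polynomial area (Theorem~\ref{th:up}). A constant number of steps in polynomial area was obtained for binary trees, and left open for general trees, in~\cite{trees}.
\end{itemize}
The lower bounds hold for all morphs, however they are constructed. In particular, no algorithm that guarantees polynomial area can always come within a factor $o(n/\log n)$ of the minimum number of steps.

The obstruction we use is different from winding. In a drawing of small area, a long sequence of nested triangles must consist of few groups of almost coincident triangles. We show that a linear step can hardly change how the corners within a group are aligned. A path has no triangles, but it may spiral so tightly that almost all of its vertices are forced to behave like their corners.

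Section~\ref{se:pre} contains definitions and tools. Section~\ref{se:up} deals with upward drawings, Section~\ref{se:tri} with triangulations, and Section~\ref{se:path} with paths. Section~\ref{se:con} extends the lower bounds to curved trajectories and lists open problems.

\section{Preliminaries}\label{se:pre}

\paragraph{Drawings.}
All drawings are straight-line. In a \emph{grid drawing} the vertices have integer coordinates. Its \emph{width} and \emph{height} are the numbers of grid columns and rows that meet its bounding box, and its \emph{area} is their product. The \emph{resolution} of a planar drawing is its diameter divided by the smallest distance between two vertices, or between a vertex and an edge not incident to it. A drawing of a rooted ordered tree is \emph{strictly-upward} if every non-root node $v$ lies below its parent $p(v)$. It is \emph{order-preserving} if the edges from each node to its children appear in the prescribed left-to-right order.

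\paragraph{Morphs.}
In the step $\langle\Delta,\Delta'\rangle$, a vertex placed at $x$ in $\Delta$ and at $x'$ in $\Delta'$ is at $(1-t)x+tx'$ at time $t\in[0,1]$. A morph is \emph{planar} (\emph{upward}) if the drawing is planar (strictly-upward) at all times. If $\Delta_0,\dots,\Delta_k$ are grid drawings, then the width, height, and area of $\langle\Delta_0,\dots,\Delta_k\rangle$ are the maxima of those of the $\Delta_i$. We denote by $s_N(\Gamma_0,\Gamma_1)$ the minimum number of steps of such a planar morph from $\Gamma_0$ to $\Gamma_1$ with width and height at most $N$. Logarithms are binary.

We use two results of Barrera-Cruz et al. From the second we only need that the bound is polynomial.

\begin{lemma}[\cite{trees}]\label{le:horizontal}
If two order-preserving strictly-upward planar drawings of a rooted ordered tree give each node the same $y$-coordinate, then the step between them is planar.
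\end{lemma}

\begin{lemma}[\cite{trees}]\label{le:resolution}
During a planar step between two grid drawings of width and height at most $N$, the resolution is $O(N^4)$ at all times.
\end{lemma}

\paragraph{Concentric triangles.}
We describe our examples in the complex plane. Let $\omega=e^{2\pi i/3}$, and let $T(z)$ be the closed triangle with corners $z$, $z\omega$, and $z\omega^2$. The real-linear map $a+b\omega\mapsto(a,b)$ preserves planarity and steps. It sends the points $\rho\omega^c$, with $\rho$ an integer and $0\le\rho\le R$, into a $(2R+1)\times(2R+1)$ grid. We apply this map tacitly.

The following motion underlies our short morphs. Its basic move, sliding the corners of a triangle along its sides, also appears in the flips of~\cite{schnyder}.

\begin{lemma}\label{le:turn}
Let $z_j=(j+1)\omega^{c_j}$ for $0\le j<M$, where the $c_j$ are integers. Split this sequence into an even number $m$ of non-empty consecutive blocks, numbered $0,\dots,m-1$. For every integer $q\ge1$ there is a motion with $2\lceil m/(2q)\rceil+1$ steps whose net effect is to multiply the points of the odd blocks by $\omega$, and such that:
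\begin{enumerate}
\item[(a)] at all times, $T(z_j)$ lies in the interior of $T(z_{j+1})$;
\item[(b)] at all times, the points of an even block have their initial arguments, and the arguments in an odd block exceed the initial ones by a common angle in $[0,2\pi/3]$; and
\item[(c)] after each step, every $z_j$ has the form $\rho\omega^c$ for a positive integer $\rho\le5^qM$.
\end{enumerate}
\end{lemma}

\begin{proof}
We process the odd blocks in batches of at most $q$, with two steps per batch. Let $a(j)$ be the number of blocks of the batch that start at or before index $j$.

The first step moves each $z_j$ along its ray to modulus $(j+1)5^{a(j)}$. The triangles remain homothetic and their sizes increase with $j$, so (a) holds.

The second step replaces each point $z$ of the batch by $(1-t+t\omega)z$. This acts on each block as a similarity, so (a) holds within the blocks. The corners of $T((1-t+t\omega)z)$ lie on the sides of $T(z)$, so a moving block stays inside the next block. Since $|1-t+t\omega|\ge1/2$, this triangle contains the disk of radius $|z|/4$ about the origin. For the first point $z$ of a moving block, the previous point has modulus less than $|z|/5$. Hence (a) holds there too.

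One final step restores the moduli $j+1$. Properties (b) and (c) hold by construction.\qed
\end{proof}

\section{Upward Morphs of Rooted-Tree Drawings}\label{se:up}

We start with a setting in which there is no trade-off. Let $s(v)$ be the rank of node $v$ in the left-to-right preorder of a rooted ordered tree, where the root has rank $0$. Call a strictly-upward drawing \emph{slanted} if
\[
x(v)-x(p(v))=s(v)\cdot\bigl(y(p(v))-y(v)\bigr)
\]
for every non-root node $v$. Giving disjoint ranges of slopes to disjoint subtrees is a known way to obtain planarity for arbitrary edge lengths~\cite{monotone,carlson}. Here it also keeps the coordinates integral.

\begin{theorem}\label{th:up}
Let $\Gamma_0$ and $\Gamma_1$ be order-preserving strictly-upward planar grid drawings of an $n$-node rooted ordered tree, with width at most $W$ and height at most $H$. There is a $3$-step upward planar morph between them with height at most $H$ and width at most $\max\{W,nH\}$.
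\end{theorem}

\begin{proof}
A slanted drawing is clearly order-preserving. We show that it is planar. Two edges of a root-to-leaf path do not cross, since the path is $y$-monotone. Any other two edges lie in two branches that leave a node $w$ through children $c$ and $c'$, with $c$ to the left of $c'$. All ranks in the subtree of $c$ are less than $s(c')$, and all ranks in the subtree of $c'$ are at least $s(c')$. Hence $x-x(w)<s(c')(y(w)-y)$ holds at every point of the first branch other than $w$, and at no point of the second.

For $i=0,1$, let $\Gamma_i'$ be the slanted drawing with the $y$-coordinates of $\Gamma_i$ and with the root at $x=0$. It is a grid drawing of width at most $(n-1)(H-1)+1$. The first and last steps of $\langle\Gamma_0,\Gamma_0',\Gamma_1',\Gamma_1\rangle$ are upward, and they are planar by Lemma~\ref{le:horizontal}. The slanted drawings form a convex set, so the middle step is upward and planar as well.\qed
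\end{proof}

\section{Planar Morphs of Triangulation Drawings}\label{se:tri}

In this section we prove the following result.

\begin{theorem}\label{th:tri}
For every $n$ divisible by $6$, there are two planar grid drawings $\Gamma_0$ and $\Gamma_1$ of an $n$-vertex triangulation of maximum degree at most $6$, with width and height at most $n$, that admit a $3$-step planar morph and satisfy
\[
s_N(\Gamma_0,\Gamma_1)=\Theta\Bigl(1+\frac{n}{\log(N/n)}\Bigr)\qquad\text{for every }N\ge4n.
\]
\end{theorem}

Let $n=3m$. The graph consists of nested triangles, as in the classical area lower bound for planar drawings~\cite{fpp}. For $0\le i<m$, the triangle $T_i$ has vertices $v_{i,c}$ with $c\in\mathbb Z_3$. For each odd index $o$ and even index $e$ with $|o-e|=1$, and for each $c$, we add the edges $v_{o,c}v_{e,c}$ and $v_{o,c}v_{e,c+1}$.

In $\Gamma_0$ we place $v_{i,c}$ at $(i+1)\omega^c$. This drawing is planar: radial edges divide each ring into three trapezoids, and each trapezoid receives one diagonal. We obtain $\Gamma_1$ by multiplying the vertices of the odd triangles by $\omega$.

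\subsection{Proof of the Upper Bound}

Apply Lemma~\ref{le:turn} to the points $z_i=i+1$, with one point per block, and keep $v_{i,c}$ at $z_i\omega^c$. The drawing of a triangulation remains planar as long as no face degenerates.

The faces between $T_e$ and $T_o$ are $(v_{e,c},v_{e,c+1},v_{o,c})$ and $(v_{o,c},v_{o,c+1},v_{e,c+1})$. By (b), the third vertex of each face lies in the closed wedge spanned at the origin by the first two. Within this wedge, the line through the first two vertices is just the side joining them. By (a), the third vertex is not on that side. Hence the morph is planar.

For $q=m/2$ it has three steps. For $q=\lfloor\log_5((N-1)/(2m))\rfloor$ it fits an $N\times N$ grid. This value is at least $1$ and is $\Omega(\log(N/n))$, which gives the upper bound.

\subsection{Proof of the Lower Bound}

Throughout a planar morph starting at $\Gamma_0$, each $T_i$ is oriented counter-clockwise and lies in the interior of $T_{i+1}$.

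Say that a point of a triangle is \emph{near} a corner if its barycentric coordinate for that corner is at least $0.99$. There is an absolute constant $\delta>0$ with the following property:
\begin{quote}
If a triangle $T'$ contains a triangle $T$ and $\operatorname{area}(T')\le(1+\delta)\operatorname{area}(T)$, then the corners of $T$ are near three distinct corners of $T'$.
\end{quote}
Indeed, by affine invariance we may fix $T'$. The property then follows by compactness, since $T'$ is the only triangle of full area in $T'$.

Suppose that $T_i$ and $T_{i+1}$ satisfy this area condition in some drawing. As they have the same orientation, there is a unique \emph{offset} $\alpha_i\in\mathbb Z_3$ such that each $v_{i,c}$ is near $v_{i+1,c+\alpha_i}$. Wherever it is defined, the offset is zero in $\Gamma_0$ and non-zero in $\Gamma_1$. The next lemma shows that a step changes very few offsets among almost coincident triangles.

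\begin{lemma}\label{le:four}
Consider a step $\langle\Delta,\Delta'\rangle$ of the morph and indices $f\le g$. Suppose that $\operatorname{area}(T_g)\le(1+\delta)\operatorname{area}(T_f)$ both in $\Delta$ and in $\Delta'$. Then at most four of $\alpha_f,\dots,\alpha_{g-1}$ differ between $\Delta$ and $\Delta'$.
\end{lemma}

\begin{proof}
Let $P_c$ and $Q_c$ be the positions of $v_{g,c}$ in $\Delta$ and $\Delta'$, respectively. For $f\le i\le g$ there is a $\sigma_i\in\mathbb Z_3$ such that the vertex of $T_i$ that starts near $P_c$ ends near $Q_{c+\sigma_i}$. If a vertex of $T_i$ is near a corner of $T_{i+1}$, then the two are near the same corner of $T_g$, because $0.99^2>1/2$. Hence $\alpha_i$ changes if and only if $\sigma_i\ne\sigma_{i+1}$.

We examine the step at one instant and in one direction. Let $\ell$ be a linear function with $\ell(P_1)-\ell(P_0)=\ell(P_2)-\ell(P_1)=1$. Let $b>0$ be the difference between the largest and smallest of the values $\ell(Q_d)$. Choose $t\in(0,1)$ with $1-t=2tb$.

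Define the \emph{level} of a point $x$ as $\ell(x)/(tb)$ plus a constant. We choose the constant so that $(1-t)P_c+tQ_d$ has level $2c+q_d$ for $c,d\in\{0,1,2\}$, where $\min_d q_d=0$ and $\max_d q_d=1$. If a vertex starts near $P_c$ and ends near $Q_d$, then its level at time $t$ differs from $2c+q_d$ by at most $0.01\cdot4+0.01\cdot1=0.05$. Thus the highest level $U_i$ and the lowest level $L_i$ of $T_i$ at time $t$ satisfy
\[
|U_i-(4+q_{2+\sigma_i})|\le0.05\qquad\text{and}\qquad|L_i-q_{\sigma_i}|\le0.05 .
\]
The triangles are nested at time $t$. So the sequences $(U_i)$ and $(L_i)$ are monotone, and each stays in an interval of length $1.1$.

Suppose that $\sigma_i\ne\sigma_{i+1}$. Then $\{\sigma_i,\sigma_{i+1}\}$ and $\{2+\sigma_i,2+\sigma_{i+1}\}$ are distinct pairs in $\mathbb Z_3$. The three differences among $q_0,q_1,q_2$ have the form $x$, $1-x$, and $1$, so one of these two pairs has difference at least $1/2$. Hence $U$ or $L$ changes by at least $0.4$ from $i$ to $i+1$. This can happen at most twice for each sequence.\qed
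\end{proof}

We now bound the areas in a grid drawing. Let $a$ and $b$ be two edge vectors of $T_i$, and let $A$ be its area. By Minkowski's theorem on linear forms, some non-zero integer vector $u$ satisfies $|\langle u,a\rangle|,|\langle u,b\rangle|\le\sqrt{2A}$. So $\langle u,\cdot\rangle$ varies by at most $2\sqrt{2A}$ over $T_i$. On the other hand, it takes integer values at the vertices, and $T_0,\dots,T_i$ are strictly nested. So it varies by at least $2i+1$, and $A\ge(2i+1)^2/8$. On an $N\times N$ grid, the areas of $T_{m/2},\dots,T_{m-1}$ therefore increase within the range $[m^2/8,N^2]$.

Consider one step of a $k$-step morph on this grid. We can greedily split $m/2,\dots,m-1$ into $O(\log(N/n))$ intervals that satisfy the hypothesis of Lemma~\ref{le:four}. Call an index $i$ \emph{active} in the step if it is the last index of an interval, or else if $\alpha_i$ changes. By the lemma, each interval has at most five active indices.

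An index that is never active would have the same offset in $\Gamma_0$ and $\Gamma_1$, which is impossible. Hence $m/2\le k\cdot O(\log(N/n))$. This completes the proof of Theorem~\ref{th:tri}.

\section{Planar Morphs of Path Drawings}\label{se:path}

In this section we show that a trade-off arises without any cycles.

\begin{theorem}\label{th:path}
Let $n=mL$, where $L\ge4$ and $m$ is a positive multiple of $4$. There are two planar grid drawings $\Gamma_0$ and $\Gamma_1$ of the $n$-vertex path, with width and height at most $2n+1$, that admit a $3$-step planar morph and satisfy
\[
s_N(\Gamma_0,\Gamma_1)=\Theta\Bigl(\min\Bigl\{L,\;1+\frac{m}{\log N}\Bigr\}\Bigr)\qquad\text{for every }N\ge n^2.
\]
\end{theorem}

Taking $L=\Theta(\sqrt{n/\log n})$, or taking $L$ to be a large constant multiple of $k$, gives the following.

\begin{corollary}\label{co:path}
Among the pairs of drawings of an $n$-vertex path that lie on a grid of linear side and admit a $3$-step planar morph:
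\begin{enumerate}
\item[(i)] some need $\Theta(\sqrt{n/\log n})$ steps in polynomial area; and
\item[(ii)] for every $k$, some need area $2^{\Omega(n/k^2)}$ in every morph with at most $k$ steps.
\end{enumerate}
\end{corollary}

Let the path be $(v_0,\dots,v_{n-1})$. We split it into $m$ blocks of $L$ vertices, so that $v_j$ is in block $B(j)=\lfloor j/L\rfloor$. In $\Gamma_0$ we place $v_j$ at
\[
(j+1)\,\omega^{c_j},\qquad\text{where }c_j=j-\lceil B(j)/2\rceil .
\]
This is a triangular spiral. Each edge advances by $2\pi/3$ around the origin, except for the edges that enter an odd block, which are radial. We obtain $\Gamma_1$ by multiplying the vertices of the odd blocks by $\omega$. There the radial edges are those that leave an odd block.

The theorem follows from the next two lemmas. For the upper bound we take $q=\lfloor\log_5((N-1)/(2n))\rfloor=\Omega(\log N)$ in the first. For the lower bound we combine the second with Lemma~\ref{le:resolution}.

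\begin{lemma}\label{le:path-upper}
There is an $L$-step planar morph from $\Gamma_0$ to $\Gamma_1$ with width and height at most $2n+1$. For every $q\ge1$, there is also one with $2\lceil m/(2q)\rceil+1$ steps and with width and height at most $2\cdot5^qn+1$.
\end{lemma}

\begin{lemma}\label{le:path-lower}
There is a constant $\gamma>0$ such that the following holds for all $r\ge2$. If a $k$-step planar morph from $\Gamma_0$ to $\Gamma_1$, not necessarily on a grid, has resolution at most $r$ at all times, then $k>\gamma\min\{L,\,m/\log r\}$.
\end{lemma}

\subsection{Proof of Lemma~\ref{le:path-upper}}

We use the following criterion. Let $S_0,\dots,S_{n-1}$ be strictly nested triangles around the origin, with $v_j$ on the boundary of $S_j$. Suppose that each $v_{j+1}$ lies in the closed wedge spanned at the origin by a side of $S_j$ that contains $v_j$. Then $v_{j+1}$ is strictly beyond the line through that side. So the open edge $v_jv_{j+1}$ lies outside $S_j$ and in the interior of $S_{j+1}$, and the drawing is planar.

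During the motion of Lemma~\ref{le:turn}, the angle from $v_j$ to $v_{j+1}$ stays in $[0,2\pi/3]$, by (b). By (a), the criterion applies with $S_j=T(v_j)$. This proves the second statement.

For the first statement, we keep the triangles $S_j=T(j+1)$ fixed. In step $s=1,\dots,L$, the $s$-th vertex of each odd block slides from its position $z$ to $z\omega$, along a side of its triangle. At that time its predecessor is on the ray through $z$. Its successor, if any, is on the ray through $z\omega$. So the criterion applies throughout.\qed

\subsection{Proof of Lemma~\ref{le:path-lower}}

Suppose, for a contradiction, that $k\le\gamma L$ and $k\log r\le\gamma m$. In particular $L,m\ge1/\gamma$. The constants hidden in the $O$-notation below do not depend on $\gamma$, which we choose small enough at the end.

We first show that the spiral remains tight throughout the morph. We deduce that most vertices remain close to the corners of a triangle at all times, and hence cannot travel from one corner to another.

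\paragraph{The spiral remains tight.}
For $h<f\le g$, let $\theta_h(f,g)$ be the signed angle swept by the subpath $(v_f,\dots,v_g)$ as seen from $v_h$. At all times,
\begin{equation}\label{eq:winding}
\theta_h(f,g)\ \ge\ \tfrac{2\pi}{3}(c_g-c_f)-2\pi(k+1).
\end{equation}
Indeed, in $\Gamma_0$ the angle seen from the origin is $\frac{2\pi}{3}(c_g-c_f)$. Move the viewpoint along a segment to $v_h$. This segment lies in $T(v_h)$ and so misses the subpath. Then let the viewpoint follow $v_h$ during the morph. In each of these $k+1$ linear motions, the directions from the viewpoint to $v_f$ and to $v_g$ each turn by less than $\pi$. This proves~\eqref{eq:winding}; it is the winding argument of~\cite{optimal}.

For an interval $J$ of indices, let $\beta(J)$ be the number of blocks that start in $J$, and set $D(J)=\beta(J)+3k+7$. We identify indices with vertices.

\begin{clm}\label{cl:half}
Let $J=\{i+1,\dots,i'\}$ and $h\le i$. At any time, every open half-plane with $v_h$ on its boundary contains at least $(|J|-D(J))/3$ vertices of $J$.
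\end{clm}

\begin{proof}
We may assume that $J\ne\emptyset$. Follow the angle of the subpath around $v_h$ continuously. It takes at least $\theta_h(i+1,i')/(2\pi)-1$ distinct values congruent modulo $2\pi$ to the inner normal of the half-plane. An edge on which such a value is taken has an endpoint in the half-plane, and the angle of that endpoint is within $\pi/2$ of the value. So distinct values yield distinct vertices. The claim now follows from~\eqref{eq:winding} and $c_{i'}-c_{i+1}\ge|J|-1-\beta(J)$.\qed
\end{proof}

At a given time, let $K_j=\conv\{v_0,\dots,v_j\}$. For a linear function $u$, let $w_j(u)=\max_{K_j}u-\min_{K_j}u$.

For small $\gamma$ we have $L\ge3k+8$, so~\eqref{eq:winding} gives $\theta_0(1,L-1)\ge2\pi$. Every ray from $v_0$ thus meets the subpath $(v_1,\dots,v_{L-1})$. Hence $K_{L-1}$ contains a disk whose radius is $1/r$ times the diameter of the drawing. Therefore, at all times,
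\begin{equation}\label{eq:width}
w_{n-1}(u)\le r\,w_j(u)\qquad\text{for all $u$ and all }j\ge L-1 .
\end{equation}
For $L\le a<b$, we define the \emph{relative distance}
\[
d(a,b)=\max_{u\ne0}\frac{|u(v_a)-u(v_b)|}{w_b(u)} .
\]
It is invariant under affine maps, and it varies continuously during the morph.

\paragraph{Groups and types.}
Fix one step of the morph, and let $\varepsilon=10^{-6}$.

\begin{clm}\label{cl:groups}
There are $O(\log r)$ indices, called \emph{pivots}, the first of which is $L-1$, with the following property. Let $i$ be a pivot, and let the \emph{group} $J=\{i+1,\dots,i'\}$ consist of the indices after $i$ and before the next pivot, or of all remaining indices if $i$ is the last pivot. Then $J$ can be partitioned into $O(1)$ \emph{types} so that, at all times of the step and for all $u$:
\begin{enumerate}
\item[(i)] $w_{i'}(u)\le(1+2\varepsilon)\,w_i(u)$; and
\item[(ii)] $|u(v_a)-u(v_b)|\le2\varepsilon\,w_i(u)$ whenever $a$ and $b$ have the same type.
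\end{enumerate}
\end{clm}

\begin{proof}
Encode the trajectory of $v_j$ by the point $\zeta_j\in\mathbb R^4$ formed by its initial and final positions. Let
\[
Z_j=\conv\{\zeta_a-\zeta_b: a,b\le j\},\qquad Z=Z_{n-1},\qquad E_j=Z_j+\tfrac1rZ .
\]
The $E_j$ form an increasing sequence of centrally symmetric convex bodies in the linear span of $Z$, and $\frac1rZ\subseteq E_j\subseteq2Z$. We measure volumes in this span.

Given a pivot $i$, let $i'$ be the largest index with $E_{i'}\subseteq(1+\varepsilon)E_i$. If $i'<n-1$, let $i'+1$ be the next pivot. In that case some $x\in E_{i'+1}$ and some linear function $\varphi$ satisfy $\max_{E_i}\varphi=1$ and $\varphi(x)>1+\varepsilon$. Put $s=\varepsilon/3$. The set $(1-s)x+sE_i$ lies in $E_{i'+1}$. It is disjoint from $E_i$, since on it $\varphi>(1-s)(1+\varepsilon)-s\ge1$. So the volume grows by a factor of at least $1+s^4$ from one pivot to the next. The total growth is at most $(2r)^4$, hence there are $O(\log r)$ pivots.

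For $j\in J$ we have $\zeta_j-\zeta_0\in2E_i$. By the standard volume bound for nets in a normed space, $2E_i$ can be split into $O(\varepsilon^{-4})$ parts so that all differences within a part lie in $\varepsilon E_i$. These parts define the types.

Now fix a time and a function $u$. Applying $u$ to the position at that time is a linear function on $\mathbb R^4$. Its maximum over $E_j$ is $w_j(u)+w_{n-1}(u)/r$. For $j=i$ this is at most $2w_i(u)$, by~\eqref{eq:width}. Thus (i) follows from $E_{i'}\subseteq(1+\varepsilon)E_i$, and (ii) follows from $\zeta_a-\zeta_b\in\varepsilon E_i$.\qed
\end{proof}

Call a vertex of a group $J$ \emph{rare} in this step if its type has at most $D(J)$ members.

\begin{clm}\label{cl:gap}
If $a<b$ are in the same group and neither is rare, then $d(a,b)\ne1/10$ throughout the step.
\end{clm}

\begin{proof}
Let the group be $J=\{i+1,\dots,i'\}$, and fix a time. Apply an affine map that turns the minimum-area ellipse containing $K_{i'}$ into the unit disk. This affects neither $d(a,b)$ nor the conclusions of Claims~\ref{cl:half} and~\ref{cl:groups}.

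By John's theorem~\cite{john}, the convex hull of the points of $K_{i'}$ on the unit circle contains the concentric disk of radius $1/2$. So every closed arc of $120^\circ$ contains such a contact point. Choose a contact point $p_1$. Measuring angles from $p_1$, choose a contact point $p_2$ in $[30^\circ,150^\circ]$ and a contact point $p_3$ in $[210^\circ,330^\circ]$. These three points are at pairwise distance more than $1/2$.

For $s=1,2,3$, let $\mu_s=\max_{x\in K_i}\langle x,p_s\rangle$. By Claim~\ref{cl:groups}(i), we have $\mu_s\ge1-4\varepsilon$. So every point of the unit disk in the half-plane $\langle x,p_s\rangle>\mu_s$ is within distance $\sqrt{8\varepsilon}$ of $p_s$. In particular, no vertex of $J$ lies in two of these half-planes. The boundary of each half-plane passes through a vertex $v_h$ with $h\le i$. By Claim~\ref{cl:half}, each contains at least $(|J|-D(J))/3$ vertices of $J$. Thus all but at most $D(J)$ vertices of $J$ are within distance $\sqrt{8\varepsilon}$ of one of $p_1,p_2,p_3$.

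Since $a$ is not rare, some vertex of its type is among them. By Claim~\ref{cl:groups}(ii), $v_a$ is within distance $\sqrt{8\varepsilon}+4\varepsilon<0.003$ of some $p_s$. The same holds for $v_b$. So $|v_a-v_b|$ is either less than $0.006$ or more than $0.49$. By Claim~\ref{cl:groups}(i), the width of $K_b$ in every direction lies in $[1/2,2]$. Hence $d(a,b)<0.012$ or $d(a,b)>0.24$.\qed
\end{proof}

\paragraph{Counting over all steps.}
In one step, the number of rare vertices is $O(\sum_JD(J))=O(m+k\log r)=O(m)$. Over the whole morph, $O(km)=O(\gamma n)$ vertices are rare in some step, and $O(k\log r)=O(\gamma m)$ are pivots in some step.

Consider the $m/4$ pairs formed by blocks $2e$ and $2e+1$, for $m/4\le e<m/2$. Only $O(\gamma m)$ of them contain a pivot of some step. Only $O(\gamma m)$ contain at least $\lfloor L/3\rfloor$ vertices that are rare in some step. For small $\gamma$, some pair does neither.

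In $\Gamma_0$, each block has at least $\lfloor L/3\rfloor$ vertices on the positive real axis. So we can choose two vertices on this axis that are never rare, $v_a$ in the even block of the pair and $v_b$ in the odd block. They belong to a common group in every step. By Claim~\ref{cl:gap}, $d(a,b)$ never equals $1/10$.

In $\Gamma_0$ we have $|v_a-v_b|<2L$. The vertices $v_{b-3},\dots,v_b$ meet all three rays, so $K_b$ contains $T(b-2)$, whose width in every direction is at least $n/2$. Thus $d(a,b)<4/m<1/10$.

In $\Gamma_1$ the two vertices lie on different rays, so $|v_a-v_b|\ge\sqrt3\,n/2$. The drawing has diameter at most $\sqrt3\,n$. Thus $d(a,b)\ge1/2$.

This contradicts the continuity of $d(a,b)$, and completes the proofs of Lemma~\ref{le:path-lower} and Theorem~\ref{th:path}.\qed

\section{Conclusions and Open Problems}\label{se:con}

We have shown that a polynomial grid can raise the number of steps from three to $\Omega(n/\log n)$ for triangulations, and to $\Omega(\sqrt{n/\log n})$ for paths. The phenomenon depends neither on the grid nor on linear trajectories.

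\begin{corollary}
Fix an integer $p\ge1$, and allow steps in which each trajectory is a polynomial of degree at most $p$ in time. A planar morph with resolution at most $r$ at all times, where $r\ge2$, needs $\Omega(\min\{L,m/\log r\})$ such steps for the drawings of Theorem~\ref{th:path}, and $\Omega(n/\log r)$ for those of Theorem~\ref{th:tri}.
\end{corollary}

\begin{proof}
The proof of Lemma~\ref{le:path-lower} uses linearity twice. In~\eqref{eq:winding}, replace $k$ by $pk$: a complex polynomial of degree at most $p$ is a product of linear factors, so if it has no zero in $[0,1]$, then its argument changes by less than $p\pi$. In Claim~\ref{cl:groups}, encode each trajectory by its coefficients in $\mathbb R^{2p+2}$. Only the constants change.

For the triangulation, list the vertices triangle by triangle from the inside out, and take $2$ as the first pivot. Inequality~\eqref{eq:width} holds for $j\ge2$, because the width of a triangle is the distance from a vertex to the opposite edge. Claim~\ref{cl:half} holds with $D(J)=4$, because each triangle listed entirely in $J$ encloses $v_h$. So each step has $O(\log r)$ pivots and rare vertices. If $k\log r$ is a small enough fraction of $n$, then two consecutive triangles in the outer half contain none of these in any step. Take one vertex from each, on a common ray in $\Gamma_0$. Their relative distance goes from $O(1/n)$ to at least $1/2$, contradicting Claim~\ref{cl:gap}.\qed
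\end{proof}

Our bounds are tight for the pairs that we construct, but we do not know that these pairs are the worst. For trees, the $O(n)$-step algorithm of~\cite{trees} leaves a gap. If two drawings of a tree on a polynomial grid admit a morph with $O(1)$ steps, do they admit one with about $\sqrt n$ steps in polynomial area? Can a morph with the minimum number of steps require doubly exponential area? Can $s_N(\Gamma_0,\Gamma_1)$ be approximated efficiently? Finally, our lower bounds need a limit on the number of steps. They do not settle the question of~\cite{boxes}, whether drawings on an $O(n)\times O(n)$ grid can always be morphed on such a grid when any number of steps is allowed.

\end{document}
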